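\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\Repair}{Repair}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Rank-Optimal Black-Box Reduction for\\ Submodular Maximization Under Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study submodular maximization over a matroid of rank $r$ on $n$ elements when the value oracle has persistent multiplicative noise. Bhawalkar, Cai, Feng, Liaw and Lin showed that a \emph{robust} algorithm for the exact problem nearly keeps its ratio under sub-exponential noise if $r=\Omega(\eps^{-1}\log^2(n/\eps))$. We give a reduction that accepts \emph{every} algorithm, needs only noise of bounded variance, and loses at most $\eps$ once
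\[
r=\Omega\Big(\frac1\eps+\frac{\log\log n}{\eps\log(1/\eps)}\Big).
\]
This rank is optimal up to a constant factor. At a slightly larger rank, the guarantee holds with high probability even for non-monotone functions. We also treat all smaller ranks. For large $n$, every ratio $\alpha\le 1/2$ is retained up to $\eps$ on every loopless matroid, which gives a $0.463$-approximation for non-monotone functions with no rank condition. For monotone functions, the best ratio jumps from $1/2$ to $1-1/e$ at rank $\log_2\log_2 n+O(1)$.
\end{abstract}

\section{Introduction}

Many selection problems in learning and economics ask for a feasible set that maximizes a function with diminishing returns. Algorithms for these submodular problems usually assume that the function can be evaluated exactly. Hassidim and Singer \cite{HS17} proposed a model in which each value is multiplied by an independent random number. The noise is persistent, so repeating a query reveals nothing new. An algorithm must instead average over many different sets, and those sets must be close enough to say something about the set of interest.

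For monotone functions and large $n$, \cite{HS17} obtained ratio $1-1/e-\eps$ under any cardinality constraint $k\ge2$, and a tight ratio of $1/2$ for $k=1$. Huang, Wang, Yang and Zhou \cite{HWYZ22} obtained $(1-1/e)/2-O(\eps)$ for matroids of rank $\Omega(\eps^{-1}\log\eps^{-1})$. Bhawalkar, Cai, Feng, Liaw and Lin \cite{BCFLL25} then gave a meta-algorithm that transfers the ratio of any algorithm that tolerates small oracle errors. Its matroid applications require rank $\Omega(\eps^{-1}\log^2(n/\eps))$. They asked whether arbitrary algorithms can be transferred, and whether non-monotone functions admit high-probability guarantees.

\paragraph{Main question.}
The matroid limits how far a solution can be perturbed, and therefore how much noise can be averaged out. This leads to the question we study.
\begin{quote}
\emph{For which ranks can every noiseless approximation guarantee be kept under noise, and what can be kept at the other ranks?}
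\end{quote}

\paragraph{Our contributions.}
We determine the required rank up to a constant factor. Theorem~\ref{thm:meta} converts any $\alpha$-approximation algorithm into an $(\alpha-\eps)$-approximation under noise at the rank displayed in the abstract, and Theorem~\ref{thm:lower} gives a matching lower bound. For fixed $\eps$, the rank drops from order $\log^2 n$ to order $\log\log n$. Theorem~\ref{thm:whp} gives high-probability guarantees for general submodular functions. These results answer both questions of \cite{BCFLL25}. Theorem~\ref{thm:all} covers the ranks below the threshold. Table~\ref{tab} compares these results with earlier work.

At rank $\log\log n$, the averages we use contain only polylogarithmically many sets, so their errors far exceed the $\eps/n$ tolerated by the robustness bounds of \cite{BCFLL25}. We therefore give the black box an \emph{exactly} submodular function. Two ideas make this possible. First, randomly flipping elements preserves submodularity if the probability of a flip pattern is a convex, non-increasing function of its size. Second, random deletions make the estimation error decay with the size of the queried set, so a \emph{bounded} concave correction removes all violations of submodularity.

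\begin{table}[t]
\centering\small
\caption{Comparison with earlier work, for a fixed noise level and large $n$. Ratios omit an arbitrarily small constant loss. Tightness refers to the worst matroid with the given parameters.}
\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
 & \textbf{Previous work} & \textbf{This paper}\\
\midrule
Black box & robust \cite{BCFLL25} & arbitrary\\
Noise & sub-exponential \cite{BCFLL25} & bounded variance\\
Rank for loss $\eps$ & $\eps^{-1}\log^2(n/\eps)$ \cite{BCFLL25} & $\eps^{-1}\big(1+\frac{\log\log n}{\log(1/\eps)}\big)$ (tight)\\
High probability & monotone only \cite{HWYZ22,BCFLL25} & also non-monotone\\
\midrule
Monotone & $1-1/e$, $r=\Omega(\log^2 n)$ \cite{BCFLL25} & $1-1/e$, $r\ge\log_2\log_2n+O(1)$ (tight)\\
 & $(1-1/e)/2$, $r=\Omega(1)$ \cite{HWYZ22} & $1/2$, all $r$ (tight for $r\le\log_2\log_2 n$)\\
Non-monotone & $1/e$, $r=\Omega(\log^2 n)$ \cite{BCFLL25} & any noiseless $\alpha\le1/2$, all $r$\\
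\bottomrule
\end{tabular}
\end{table}

\paragraph{Other related works.}
Smoothing by a surrogate function is due to \cite{HS17}, and the plan of smoothing, calling a black box and perturbing its output is that of \cite{BCFLL25}. Chierichetti, Dasgupta and Kumar \cite{CDK22} make an approximately submodular function exactly submodular by adding a concave function of the cardinality, at a cost of $O(n^2)$ times the error. Their filter, combined with \cite{BCFLL25}, already suffices to drop robustness at rank of order $\log^2 n$. Our correction adapts their idea and avoids the factor $n^2$. We handle heavy tails with a trimmed mean, a classical estimator (see \cite{LM21}), and restore feasibility by random exchanges in the spirit of swap rounding \cite{CVZ10}. Adversarial oracle errors, studied for example in \cite{HoS16,Agg26}, form a different model.

\section{Preliminaries}

\paragraph{Submodular set function.}
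The objective $f:2^N\to\mathbb R_{\ge0}$, with $|N|=n$, satisfies $f(\emptyset)=0$ and $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$. In particular, it is subadditive. It is \emph{monotone} if $f(A)\le f(B)$ whenever $A\subseteq B$. We write $S+x$ for $S\cup\{x\}$, $S-x$ for $S\setminus\{x\}$, and $\sd$ for symmetric difference.

\paragraph{Noisy value oracle.}
A query to any $S\subseteq N$ returns $\tilde f(S)=\xi_Sf(S)$. The multipliers $\xi_S\ge0$ are drawn once, independently, with $\E\xi_S=1$ and $\E\xi_S^2\le\sigma^2$ for a known $\sigma\ge1$. This includes the sub-exponential noise of \cite{BCFLL25}. Given a failure probability $\delta\in(0,1)$, we put
\[
L=\ln(8n/\delta),\qquad \lambda=\ln(\sigma^2L).
\]
Arithmetic on oracle values has unit cost. The symbols $C_0,C_1,C_2,C_3$ denote sufficiently large absolute constants, chosen in this order.

\paragraph{Matroid constraints.}
The feasible sets form a matroid $\cI$ of rank $r$, given by an independence oracle. We delete loops, so $n$ counts only elements that are independent on their own. Let $O^*$ be an optimal feasible set and $\OPT=f(O^*)$. We may assume $\OPT>0$.

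Throughout, $\cA$ is an \emph{$\alpha$-approximation algorithm} for $\cI$. Given exact values of any non-negative submodular $g$ with $g(\emptyset)=0$, it returns $S\in\cI$ with $\E g(S)\ge\alpha\max_{I\in\cI}g(I)$. When $f$ is monotone, we require this only for monotone $g$. If $\cA$ is run on some other function and exceeds its time bound or returns a dependent set, we replace its output by $\emptyset$.

\section{A Rank-Optimal Approach to Noisy Submodular Maximization}
\label{sec:main}

\begin{theorem}[Informal]
Any algorithm for the exact problem can be run under noise with a loss of $\eps$ in its ratio, provided that $r$ is at least a constant times $\eps^{-1}(1+\log\log n/\log(1/\eps))$.
\end{theorem}

The formal statement is Theorem~\ref{thm:meta}. The reduction runs $\cA$ on the original matroid, so $\cA$ may be specific to that matroid.

\subsection{Surrogate Function}

Call $(Y,t,p)$ \emph{admissible} if $Y\subseteq N$, $t$ is an integer with $1\le t\le|Y|/8$, all subsets of $Y$ of size at most $t$ are independent, and $1/n\le p\le\min\{1/r,1/8\}$. Draw two independent random sets:
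\begin{itemize}[leftmargin=1.5em,itemsep=0pt]
\item $T\subseteq Y$, with $\Pr[T=A]=w(|A|)$, where $w(k)$ is proportional to $\max\{t+1-k,0\}$;
\item $D\subseteq N$, containing each element independently with probability $p$.
\end{itemize}
The \emph{surrogate function} is
\[
F(S)=\E\, f\big((S\setminus D)\sd T\big).
\]

\begin{remark}
Flipping exactly $t$ elements need not preserve submodularity. Flipping elements independently with small probability does preserve it, but with $t$ expected flips the set stays unchanged with probability about $e^{-t}$. Our weights preserve submodularity, and each outcome has probability at most $w(0)\le(t+1)/\binom{|Y|}{t}$.
\end{remark}

\begin{lemma}\label{lem:tent}
$F$ is submodular. If $f$ is monotone, so is $F$.
\end{lemma}
\begin{proof}
For a set function $u$ and $a\ne b$, let $S'=S\setminus\{a,b\}$ and
\[
\Delta_{ab}u(S)=u(S'+a+b)-u(S'+a)-u(S'+b)+u(S').
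\]
Then $u$ is submodular exactly when all these differences are non-positive. Put $G(S)=\E f(S\sd T)$. The difference $\Delta_{ab}$ of the function $S\mapsto f(S\sd T)$ equals $(-1)^{|T\cap\{a,b\}|}(\Delta_{ab}f)(S\sd T)$. Grouping by $A=T\setminus\{a,b\}$ gives
\[
\Delta_{ab}G(S)=\sum_{A\subseteq Y\setminus\{a,b\}}c(|A|)\,(\Delta_{ab}f)(S\sd A).
\]
Here $c(k)$ is $w(k)$, $w(k)-w(k+1)$, or $w(k)-2w(k+1)+w(k+2)$, according as $Y$ contains zero, one or two of $a,b$. Since $w$ is non-negative, non-increasing and convex, $c\ge0$. Hence $G$ is submodular.

In the same way, a first difference of $G$ is a combination of first differences of $f$ with coefficients $w(k)$ or $w(k)-w(k+1)$. So $G$ is monotone if $f$ is. Both properties pass to $F(S)=\E\,G(S\setminus D)$.
\end{proof}

\begin{lemma}[Smoothing lemma]\label{lem:smooth}
$F(O^*)\ge(1-p-2t/|Y|)\OPT$.
\end{lemma}
\begin{proof}
Each element lies in $T$ with probability at most $t/|Y|$. Apply Lemma~\ref{lem:perturb} with $q_1=p+t/|Y|$ and $q_2=t/|Y|$.
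\end{proof}

The next lemma replaces the robustness assumption. It is proved in Appendix~\ref{app:oracle}.

\begin{lemma}[Exact oracle]\label{lem:oracle}
Let $(Y,t,p)$ be admissible and suppose that
\begin{equation}\label{eq:size}
\binom{|Y|}{t}\ge C_0\,(t+1)\,\sigma^4p^{-26}L^2 .
\end{equation}
A randomized preprocessing step defines a function $g:2^N\to\mathbb R_{\ge0}$ with $g(\emptyset)=0$. The preprocessing and each evaluation of $g$ take $\mathrm{poly}(n,\sigma,L)$ time and queries to $\tilde f$. With probability at least $1-\delta$ over the noise and the preprocessing, $g$ is submodular, $g$ is monotone if $f$ is, and
\[
g(O^*)\ge F(O^*),\qquad g(S)\le F(S)+19p\OPT\quad\text{for all }S\subseteq N.
\]
\end{lemma}

\subsection{A Meta-Algorithm for Arbitrary Black Boxes}

We flip elements of an entire basis and reserve no part of it. The flipped set may be dependent, so it has to be repaired.

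\begin{lemma}[Repair]\label{lem:repair}
Let $S,J\in\cI$ with $J\ne\emptyset$, and let $T\subseteq J$ be a random set whose distribution is invariant under permutations of $J$. A randomized polynomial-time procedure $\Repair(S,J,T)$, which makes no value queries, returns $I\in\cI$ with
\[
\E f(I)\ge\E f(S\sd T)-\frac{\E|T|}{|J|}\OPT .
\]
If $|T|=1$ always, then $\OPT$ can be replaced by $f(S)$.
\end{lemma}

\begin{algorithm}[h]
\caption{Black-box reduction under a matroid constraint}\label{alg}
\DontPrintSemicolon
\KwIn{noisy oracle $\tilde f$, matroid $\cI$, algorithm $\cA$, parameters $\eps,\delta,\sigma$.}
Let $Y$ be any basis of $\cI$, and set $t=\lfloor\eps r/8\rfloor$ and $p=1/r$.\;
Construct the oracle $g$ of Lemma~\ref{lem:oracle}.\;
Run $\cA$ on $g$ and $\cI$, obtaining $S$.\;
Draw fresh sets $D$ and $T$, and return $\Repair(S\setminus D,Y,T)$.\;
\end{algorithm}

\begin{theorem}\label{thm:meta}
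Let $0<\eps\le1/2$ and suppose that
\begin{equation}\label{eq:rank}
r\ge\frac{C_1}{\eps}\Big(1+\frac{\lambda}{\ln(1/\eps)}\Big).
\end{equation}
With probability at least $1-\delta$ over the noise and line~2, the output of Algorithm~\ref{alg} satisfies $\E f(\ALG)\ge(\alpha-\eps/2)\OPT$, where the expectation is over lines~3 and~4. In particular, with $\delta=1/n$ and the expectation taken over all randomness,
\[
\E f(\ALG)\ge(\alpha-\eps)\OPT .
\]
The algorithm runs $\cA$ once. Preprocessing, repair, and each query of $\cA$ cost $\mathrm{poly}(n,\sigma,L)$.
\end{theorem}

For fixed $\sigma$ and $r\ge\ln n$, the theorem gives a loss of $O(1/r)$. The corresponding losses in \cite{BCFLL25} are of order $\log^2(n)/r$, plus $1/\log n$ for non-monotone functions.

\subsection{Proof of Theorem \ref{thm:meta}}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
For large $C_1$, the triple $(Y,t,p)$ is admissible and $55\le\eps r/16\le t\le\eps r/8$. By \eqref{eq:rank},
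\[
\binom rt\ge(r/t)^t\ge\eps^{-t}\ge e^{4\lambda}=\sigma^8L^4,
\qquad
\binom rt\ge\binom r{55}\ge(r/55)^{55}\ge C_0^2r^{54}.
\]
The geometric mean of these bounds is
\begin{equation}\label{eq:binom}
\binom rt\ge C_0r^{27}\sigma^4L^2,
\end{equation}
which implies \eqref{eq:size}. Fix an outcome for which the conclusion of Lemma~\ref{lem:oracle} holds. Then $g$ is a valid input for $\cA$, and
\begin{align*}
\E f(\ALG)&\ge\E F(S)-\tfrac tr\OPT&&\text{by Lemma~\ref{lem:repair}, for each $S$ and $D$}\\
&\ge\E g(S)-\tfrac{t+19}r\OPT&&\text{by Lemma~\ref{lem:oracle}}\\
&\ge\alpha F(O^*)-\tfrac{t+19}r\OPT&&\text{since }\E g(S)\ge\alpha g(O^*)\\
&\ge\big(\alpha-\tfrac{3t+20}r\big)\OPT&&\text{by Lemma~\ref{lem:smooth}.}
\end{align*}
We have $(3t+20)/r\le\eps/2$ because $r\ge160/\eps$. The last claim follows from $f\ge0$ and $1/n\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
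We use Brualdi's theorem \cite{Bru69}: for bases $B',B$ there is a bijection $\pi:B\setminus B'\to B'\setminus B$ such that every $B'-\pi(b)+b$ is a basis. It can be found by bipartite matching.

Restrict the matroid to $S\cup J$. Without looking at $T$, extend $S$ to a basis $B_1$ and $J$ to a basis $B_2$ of this restriction. Then $B_2\setminus B_1=J\setminus B_1$; call its size $d$. If $d=0$, return $S\sd T\subseteq B_1$. Otherwise put
\[
T_0=T\cap B_1,\qquad T_1=T\setminus B_1,\qquad k=|T_1|,\qquad S'=S\sd T_0\subseteq B_1,
\]
so that $S\sd T=S'\cup T_1$.

Start with $B'=B_1$ and process $T_1$ in uniformly random order. At each step, first compute a bijection $\pi$ for $B'$ and $B_2$. Then take the next element $b$ and replace $B'$ by $B'-\pi(b)+b$. Given $T_0$, $k$ and the earlier steps, $b$ is uniform in $B_2\setminus B'$, so $\pi(b)$ is uniform in $B'\setminus B_2$. Hence, given $T_0$ and $k$, the set $X$ of removed elements is a uniform $k$-subset of the $d$-element set $B_1\setminus B_2$.

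Return $I=(S'\setminus X)\cup T_1$, which is contained in the final basis $B'$. Submodularity gives
\[
f(S\sd T)-f(I)\le f(S')-f(S'\setminus X).
\]
By Lemma~\ref{lem:perturb}, the right side has conditional expectation at most $(k/d)f(S')$. Finally, $f(S')\le\OPT$ and $\E k/d=\E|T|/|J|$. If $|T|=1$, then $S'=S$ whenever $k>0$.
\end{proof}

\section{Noisy Submodular Maximization in Specific Settings}

\subsection{Matroid Constraints}

\paragraph{Matroids of every rank.}
A matroid of very small rank either has many disjoint independent sets of moderate size or has few independent sets altogether. In the first case we can smooth cheaply, and in the second we can enumerate. Appendix~\ref{app:all} uses this dichotomy to prove the following.

\begin{theorem}\label{thm:all}
Fix $\eps\in(0,1/2]$ and $\sigma$, and let $n\ge n_0(\eps,\sigma)$. There is an algorithm that runs $\cA$ at most once, answers each of its queries in polynomial time, spends $n^{O(1/\eps)}$ further time, and satisfies:
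\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\E f(\ALG)\ge(\min\{\alpha,1/2\}-\eps)\OPT$ for every loopless matroid;
\item $\E f(\ALG)\ge(\min\{\alpha,2/3\}-\eps)\OPT$ if $f$ is monotone and $2^r\ge C_2\sigma^2\eps^{-2}\ln n$.
\end{enumerate}
\end{theorem}

\paragraph{Monotone functions.}
Continuous greedy is a polynomial-time $(1-1/e)$-approximation for monotone functions over a matroid \cite{CCPV11}. No better constant is possible with polynomially many exact queries \cite{NW78}. Since $1-1/e<2/3$, we obtain:

\begin{corollary}\label{cor:mono}
For fixed $\eps,\sigma$ and large $n$, noisy monotone submodular maximization has a polynomial-time $(1/2-\eps)$-approximation on every loopless matroid. It has a polynomial-time $(1-1/e-\eps)$-approximation whenever
\[
r\ge\log_2\log_2n+2\log_2(\sigma/\eps)+\log_2C_2 .
\]
\end{corollary}

By Theorem~\ref{thm:lower}(b), $1/2$ is optimal for $r\le\log_2\log_2n$. The transition therefore takes place in a window whose width does not depend on $n$.

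\paragraph{Non-monotone functions.}
Here the cap of $1/2$ is no restriction, because subexponential algorithms for general matroids cannot beat $8/17$ \cite{FK26}. Aggarwal and Du \cite{AD26} give a polynomial-time $(\alpha_0-\eps)$-approximation over a matroid, for every $\eps>0$, with $\alpha_0>0.4633$.

\begin{corollary}
For fixed $\sigma$ and large $n$, noisy non-monotone submodular maximization has a polynomial-time $0.463$-approximation on every loopless matroid.
\end{corollary}

\paragraph{High-probability result.}
To select the best of several runs, we need a lower bound on the value of a set that can be estimated from averages. For monotone functions, deleting random elements gives such a bound \cite{HWYZ22}. As \cite{BCFLL25} point out, this fails without monotonicity. We use submodularity itself: for a submodular $u$, if $X\subseteq H$ and $A\cap H=\emptyset$, then
\begin{equation}\label{eq:cert}
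u(H)\ge u(X)+u(H\cup A)-u(X\cup A).
\end{equation}
All three terms on the right can be averaged over many sets. Appendix~\ref{app:whp} shows that this bound loses little for a random $H$.

\begin{theorem}\label{thm:whp}
Let $0<\eps\le1/2$. Suppose that $f$ is monotone and \eqref{eq:rank} holds, or that $f$ is any non-negative submodular function and
\[
r\ge\frac{C_3}{\eps}\Big(\lambda+\ln\frac1\eps\Big).
\]
Then an algorithm with $\lceil(2r+1)\ln(1/\delta)\rceil$ runs of $\cA$ and $\mathrm{poly}(n,\sigma,L)$ overhead returns a feasible set with $f(\ALG)\ge(\alpha-\eps)\OPT$ with probability at least $1-3\delta$.
\end{theorem}

\subsection{Unconstrained Submodular Maximization}

Take $r=n$ and let $\cA$ be the double greedy $1/2$-approximation \cite{BFNS15}. Theorems~\ref{thm:meta} and~\ref{thm:whp} give the following.

\begin{corollary}
For fixed $\sigma$, noisy unconstrained submodular maximization has polynomial-time algorithms with ratio $1/2-O(1/n)$ in expectation, and with ratio $1/2-O(\log n/n)$ with probability $1-2^{-n}$.
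\end{corollary}

\section{Lower Bounds}

Let $\mathcal M_{n,r}$ be the partition matroid with $r-1$ parts of size one and one part of size $n-r+1$, each of capacity one. With exact values, a monotone function is maximized over $\mathcal M_{n,r}$ by trying all its bases. So a polynomial-time black box with $\alpha=1$ exists for this matroid.

\begin{theorem}\label{thm:lower}
Let the multipliers be exponential with mean $1$, and let $n\ge256$. The following hold even for algorithms that know this distribution and query every set.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\eps\le1/14$, $2\le r\le n/2$ and $r\le\frac1{28\eps}\big(1+\frac{\ln\ln n}{\ln(1/\eps)}\big)$, then no algorithm has expected ratio $1-\eps$ for monotone functions over $\mathcal M_{n,r}$.
\item If $r\le\log_2\log_2n$, then every algorithm has expected ratio at most $1/2+O(n^{-1/6})$ for monotone functions over $\mathcal M_{n,r}$.
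\item Let $r=n$, $\eps<1/4$ and $\delta\le1/2$. If an algorithm attains ratio $1-\eps$ with probability $1-\delta$ for all non-negative submodular functions, then $\log_2(1/\delta)\le2^{1+2\eps r}+3r+3$.
\end{enumerate}
\end{theorem}

Part (a) shows that \eqref{eq:rank}, with $\delta=1/n$ and fixed $\sigma$, is optimal up to a constant factor. Parts (a) and (b) extend the upper limits of about $1-1/(2k)$ and $1/2$ that \cite{HS17} proved for cardinality constraints $k$ and $1$. Part (c) forces $r\ge(1-o(1))\log_2\log_2(1/\delta)/(2\eps)$ as $\delta\to0$. Thus the term $\lambda/\eps$ in the non-monotone case of Theorem~\ref{thm:whp} cannot in general be divided by $\ln(1/\eps)$. The proofs are in Appendix~\ref{app:lower}.

\section{Conclusion and Future Work}

We have identified the rank at which every approximation guarantee survives persistent noise, and the rank at which $1-1/e$ becomes attainable. Several refinements remain open. Theorem~\ref{thm:all} holds in expectation and takes time $n^{O(1/\eps)}$; a fixed polynomial would be preferable. For non-monotone functions and moderate $\delta$, the rank in Theorem~\ref{thm:whp} exceeds our lower bound by a factor of $O(\log(1/\eps))$. Finally, our constants and our query overhead are large, and we have not tried to reduce them.

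\appendix

\section{Useful Facts}

\begin{lemma}\label{lem:perturb}
Let $u$ be non-negative and submodular, let $S$ be a set, and let $R$ be a random set. Suppose that each element of $S$ is missing from $R$ with probability at most $q_1$, and each other element belongs to $R$ with probability at most $q_2$. Then $\E u(R)\ge(1-q_1-q_2)u(S)$.
\end{lemma}
\begin{proof}
Among random sets with marginals $(x_i)$, the expectation of a submodular function is minimized by $\{i:x_i\ge\theta\}$ with $\theta$ uniform in $[0,1]$ \cite{Lov83}. For the marginals of $R$, this set equals $S$ whenever $q_2<\theta\le1-q_1$.
\end{proof}

For a distribution $\mu$ on sets, write $f(\mu)=\sum_R\mu(R)f(R)$, and call the numbers $\mu(R)$ its \emph{atoms}. For $\eta\in(0,1]$, put $\theta=\eta^2/(16\sigma^2)$ and define the trimmed mean
\[
\est_\eta(\mu)=\max_{\tau\ge0}\Big\{\sum_R\mu(R)\min\{\tilde f(R),\tau\}-\theta\tau\Big\}\ge0 .
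\]
The maximum is attained at $0$ or at an observed value. It can therefore be computed by querying the support of $\mu$, without knowing the scale of $f$.

\begin{lemma}\label{lem:est}
Let $\mu$ be fixed independently of the noise. If its atoms are at most $\omega$ and $f\le V$ on its support, then
\[
\Pr\big[\,|\est_\eta(\mu)-f(\mu)|>\eta V\,\big]\le3\exp\Big(-\frac{\eta^2}{64\sigma^2\omega}\Big).
\]
\end{lemma}
\begin{proof}
Let $v=\sigma V$, so that $\E\tilde f(R)^2\le v^2$ on the support, and let $\tau_0=2v/\sqrt\theta$. Put
\[
X=\sum_R\mu(R)\min\{\tilde f(R),\tau_0\},\qquad Z=\sum_R\mu(R)\mathbf 1[\tilde f(R)>\tau_0].
\]
Since $y-\tau_0\le y^2/(4\tau_0)$ for all $y$, we have $0\le f(\mu)-\E X\le v\sqrt\theta/8$.

Bernstein's inequality bounds each one-sided deviation by $s$ of a sum of independent $[0,b]$-valued terms, of total variance at most $\nu$, by $\exp(-s^2/(2\nu+2bs/3))$. For $X$, take $b=\omega\tau_0$ and $\nu=\omega v^2$. For $Z$, Markov's inequality gives $\E Z\le\theta/4$, and we take $b=\omega$ and $\nu=\omega\theta/4$. This yields
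\[
\Pr\big[|X-\E X|>v\sqrt\theta\big]\le2e^{-3\theta/(10\omega)},\qquad \Pr[Z>\theta]\le e^{-9\theta/(16\omega)} .
\]
The sum is at most $3e^{-\theta/(4\omega)}$, which is the claimed probability.

Suppose that neither event occurs. Taking $\tau=\tau_0$ gives $\est_\eta(\mu)\ge X-2v\sqrt\theta$. The expression being maximized is at most $X$ for $\tau\le\tau_0$, and at most $X+Z(\tau-\tau_0)-\theta\tau\le X$ for $\tau>\tau_0$. So the total error is at most $4v\sqrt\theta=\eta V$.
\end{proof}

\section{Proof of Lemma \ref{lem:oracle}}\label{app:oracle}

For $0\le k\le n$ define the decreasing sequences
\[
\eta_k=\frac{p^2}{2(k+3)^4},\qquad \omega_k=\frac{\eta_k^2}{64\sigma^2(k+1)L}.
\]
Let $\mu_S$ be the distribution of $(S\setminus D)\sd T$, and write $k=|S|$. Each set in its support is the union of at most $k$ elements and an independent subset of $T$. Its value is therefore at most $(k+1)\OPT$.

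\paragraph{Atoms.}
Conditioning on $D$ bounds every atom of $\mu_S$ by $w(0)$. Conditioning on $T$ bounds it by $(1-p)^k$. By \eqref{eq:size}, the geometric mean of these bounds is at most
\[
\frac{p^{13}e^{-pk/2}}{\sqrt{C_0}\,\sigma^2L}\le\frac{p^4}{512\sigma^2L(k+3)^9}\le\frac{\omega_k}2 .
\]
The first inequality holds for large $C_0$ because $p(k+3)\le pk+1$ and $(x+1)^9e^{-x/2}$ is bounded on $x\ge0$.

\paragraph{Sampling.}
Let $\gamma=\omega_n/2$. The preprocessing draws $m=\lceil(n+L)/\gamma^2\rceil=\mathrm{poly}(n,\sigma,L)$ independent pairs $(D_j,T_j)$. Let $\hat\mu_S$ be the empirical distribution of the sets $(S\setminus D_j)\sd T_j$. By Hoeffding's inequality and a union bound, except with probability $3\cdot4^ne^{-2m\gamma^2}\le\delta/2$, all $S$ and $R$ satisfy
\[
\hat\mu_S(R)\le\mu_S(R)+\gamma\le\omega_k,\qquad |f(\hat\mu_S)-F(S)|\le\gamma(k+1)\OPT .
\]
Fix such a sample. It is independent of the noise.

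\paragraph{Estimation.}
Put $\hat F(S)=\est_{\eta_k}(\hat\mu_S)$. By Lemma~\ref{lem:est}, it is within $\eta_k(k+1)\OPT$ of $f(\hat\mu_S)$, except with probability $3e^{-(k+1)L}$. Summing over all $S$ gives at most $3\sum_kn^k(\delta/8n)^{k+1}\le\delta/2$. Since $\gamma\le\eta_k$, with total probability at least $1-\delta$ we have
\begin{equation}\label{eq:decay}
|\hat F(S)-F(S)|\le\frac{p^2\OPT}{(|S|+3)^3}\qquad\text{for all }S\subseteq N .
\end{equation}
Assume \eqref{eq:decay} from now on.

\paragraph{Scale.}
The preprocessing also computes $U=4r\max_x\hat F(\{x\})$. Lemma~\ref{lem:smooth} gives $F(O^*)\ge\OPT/2$. As $F$ is non-negative and submodular, some $x\in O^*$ has $F(\{x\})\ge\OPT/(2r)$. Every $x$ has $F(\{x\})\le2\OPT$. The error \eqref{eq:decay} on singletons is at most $\OPT/(4r)$, so
\[
\OPT\le U\le9r\OPT .
\]

\paragraph{Correction.}
Define
\[
g_0(S)=\hat F(S)+2p^2U\,\frac{|S|}{|S|+1}.
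\]
For distinct $a,b\notin S$, Lemma~\ref{lem:tent} and \eqref{eq:decay} give
\[
\Delta_{ab}g_0(S)\le\frac{4p^2\OPT}{(k+3)^3}-\frac{4p^2U}{(k+1)(k+2)(k+3)}\le0 .
\]
If $f$ is monotone, they also give
\[
g_0(S+a)-g_0(S)\ge\frac{2p^2U}{(k+1)(k+2)}-\frac{2p^2\OPT}{(k+3)^3}\ge0 .
\]
Let $g$ agree with $g_0$ except that $g(\emptyset)=0$. Lowering the value at $\emptyset$ preserves both inequalities. On non-empty sets, including $O^*$, the correction is at least $p^2\OPT$, so $g\ge F$ there. On all sets, $g\le F+(1+18r)p^2\OPT\le F+19p\OPT$. \qed

\section{Proof of Theorem \ref{thm:all}}\label{app:all}

Asymptotic notation refers to $n\to\infty$ with $\eps$ and $\sigma$ fixed. If $r\ge\sqrt{\ln n}$, then \eqref{eq:rank} holds with $\delta=1/n$, and Theorem~\ref{thm:meta} applies. So assume $r<\sqrt{\ln n}$.

Let $M=\lceil\ln^{29}n\rceil$. For $i=1,\dots,M$, let $B_i$ be a maximal independent subset of $N\setminus(B_1\cup\dots\cup B_{i-1})$. Put $Z=\bigcup_iB_i$ and $d=|B_M|$. We have $|Z|\le Mr<n/2$ and there are no loops, so $|B_1|\ge\dots\ge|B_M|=d\ge1$. Also, $N\setminus Z$ has rank at most $d$. Choose $Y_i\subseteq B_i$ of size $d$, and let $Y=\bigcup_iY_i$. Set $\eta=\eps/20$.

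\paragraph{Case 1: $d\ge2/\eps$.}
Take $t=1$, $p=1/\lceil\ln n\rceil$ and $\delta=1/n$. The triple $(Y,t,p)$ is admissible. Condition \eqref{eq:size} holds because its right side is $O(\ln^{28}n)$. Run $\cA$ on the resulting function $g$. By Lemmas~\ref{lem:smooth} and~\ref{lem:oracle}, its output $S$ satisfies $\E F(S)\ge(\alpha-o(1))\OPT$.

Draw fresh $D$ and $T$. If $T=\emptyset$, return $S\setminus D$. Otherwise $T$ is a singleton in some $Y_i$, and it is uniform there given $i$. Return $\Repair(S\setminus D,Y_i,T)$, which loses at most $\OPT/d$ in expectation. The ratio is at least $\alpha-\eps/2-o(1)$, which proves both parts in this case.

\paragraph{Case 2: $d<2/\eps$.}
This case adapts the $k/(k+1)$ argument of \cite{HS17} to matroids. The matroid has at most $(Mr+1)^r(n+1)^d=n^{d+o(1)}$ independent sets, and we enumerate them. For each one, use $\est_\eta$ to estimate $\phi(S)=\E f(S\sd\{y\})$, where $y$ is uniform in $Y$. The atoms are at most $1/M$ and the values are at most $2\OPT$. By Lemma~\ref{lem:est}, with probability $1-o(1)$ all errors are at most $2\eta\OPT$. Lemma~\ref{lem:perturb} gives $\phi(O^*)\ge(1-2/M)\OPT$. So the set $S$ with the largest estimate has $\phi(S)\ge(1-4\eta-o(1))\OPT$.

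With probability $1/(d+1)$, return $S$. Otherwise, draw $i$ and then $y\in Y_i$ uniformly, and return $\Repair(S,Y_i,\{y\})$. By the last sentence of Lemma~\ref{lem:repair}, the expected value is at least
\[
\frac{f(S)}{d+1}+\frac d{d+1}\Big(\phi(S)-\frac{f(S)}d\Big)=\frac d{d+1}\,\phi(S).
\]
This proves (a), and it proves (b) when $d\ge2$.

\paragraph{Case 3: $d=1$, under the hypotheses of (b).}
The set $N\setminus Z$ lies in one parallel class $P$, so $|P|\ge n/2$ and $N\setminus P\subseteq Z$. Let $\mathcal B$ be the family of sets $A\subseteq N\setminus P$ such that $A+x$ is a basis for some, and hence every, $x\in P$. Fix $A_0\in\mathcal B$.

For an independent $A\subseteq N\setminus P$ with $|A|\ge r-1$, let $\psi(A)$ be the expected value of $A$ after deleting a uniform $3$-subset. Since $r\ge\log_2\ln n\to\infty$, monotonicity and Lemma~\ref{lem:perturb} give $(1-o(1))f(A)\le\psi(A)\le f(A)$. Below, $y$ is uniform in $P$ and $X$ is a uniform subset of $A_0$. Consider the following options.
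\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For a basis $B\subseteq N\setminus P$: return $B$. The score is $\psi(B)$.
\item For $A\in\mathcal B$ and $x\in P$: return $A+x$ or $A+y$ with equal probability. The score is $\frac12\big(\psi(A)+\E f(A\cup\{x,y\})\big)$.
\item For $x\in P$: return $A_0+x$. The score is $\E f(X+x)$.
\end{enumerate}
Each score is at most the expected value of its option. For (i) and (iii) this is monotonicity. For (ii) it follows from $f(A+x)+f(A+y)\ge f(A)+f(A\cup\{x,y\})$.

Some score is at least $(2/3-o(1))\OPT$. To see this, take $O^*$ to be a basis. If it avoids $P$, use (i). Otherwise $O^*=A+x$ with $A\in\mathcal B$ and $x\in P$. The corresponding scores satisfy
\[
2\cdot\mathrm{score(ii)}+\mathrm{score(iii)}\ge(1-o(1))f(A)+\OPT+f(\{x\})\ge(2-o(1))\OPT .
\]

We estimate all the averages with $\est_\eta$. They involve values at most $2\OPT$, and they are of three kinds.
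\begin{itemize}[leftmargin=1.5em,itemsep=0pt]
\item There are at most $(Mr+1)^r=e^{O(r^2)}$ averages $\psi(A)$, because $\ln M=O(r)$. Their atoms are $O(r^{-3})$.
\item There are $n^{1+o(1)}$ averages over $y$. Their atoms are at most $2/n$.
\item There are at most $n$ averages over $X$. Their atoms are $2^{1-r}\le2\eps^2/(C_2\sigma^2\ln n)$.
\end{itemize}
For large $C_2$, Lemma~\ref{lem:est} and a union bound for each kind show that, with probability $1-o(1)$, all scores are estimated within $2\eta\OPT$. Playing the option with the largest estimate gives ratio $2/3-4\eta-o(1)$. \qed

\section{Proof of Theorem \ref{thm:whp}}\label{app:whp}

In both cases \eqref{eq:rank} holds. Put $\kappa=128\sigma^2r^3L$. From any $I\in\cI$ we will draw a \emph{candidate}, which specifies an independent set $I'$ and a score $\ell$. These will satisfy
\begin{equation}\label{eq:score}
-\OPT\le\ell\le f(I'),\qquad \E[\ell\mid I]\ge f(I)-\tfrac\eps4\OPT .
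\end{equation}
There will be at most $(6n)^r$ possible candidates. Each score will be a signed sum of at most three averages of $f$ over independent sets, with atoms at most $1/\kappa$ and supports of polynomial size.

\paragraph{Monotone functions.}
Extend $I$ to a basis $I'$. Let $s$ be the least integer with $\binom rs\ge\kappa$. Then $\binom rs\le r\kappa$, and \eqref{eq:binom} gives $s\le\eps r/8$. Let $\ell$ be the expected value of $I'$ after deleting a uniform $s$-subset. Monotonicity and Lemma~\ref{lem:perturb} give \eqref{eq:score}.

\paragraph{General functions.}
If $|I|>r/2$, let $Q=I$. Otherwise extend $I$ to a basis by a fixed rule, and let $Q$ be the set of added elements. In both cases $r/2\le|Q|\le r$. The function $u(X)=f(I\sd X)$ on subsets of $Q$ is submodular, because $Q$ is either contained in $I$ or disjoint from it. All the sets $I\sd X$ are independent, so $0\le u\le\OPT$.

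Let $h=\lceil\log_2\kappa\rceil=O(\lambda+\ln r)$. For large $C_3$, the rank hypothesis gives $h\le\eps r/20$. Draw a uniform pair of disjoint $h$-subsets $H,H'$ of $Q$. The candidate is $(I,H,H')$, so there are at most $(n+1)^r3^r\le(6n)^r$ candidates. Put
\[
I'=I\sd H,\qquad \ell=\E_{X,A}\big[u(X)+u(H\cup A)-u(X\cup A)\big],
\]
where $X\subseteq H$ and $A\subseteq H'$ are independent uniform subsets. The three averages are uniform on $2^h$, $2^h$ and $4^h$ sets. Inequality \eqref{eq:cert} gives $\ell\le f(I')$, and clearly $\ell\ge-\OPT$.

Now average also over $H$ and $H'$. Each element of $Q$ lies in $X$ with probability at most $h/r$. By Lemma~\ref{lem:perturb},
\[
\E u(X)\ge f(I)-\tfrac hr\OPT .
\]
Conditionally on $X$ and $A$ alone, $H\setminus X$ is a uniform subset of $Q\setminus(X\cup A)$ of size $h-|X|$. It contains each element with probability at most $h/(|Q|-2h)\le4h/r$. Lemma~\ref{lem:perturb} then gives
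\[
\E\big[u(H\cup A)-u(X\cup A)\big]\ge-\tfrac{4h}r\OPT .
\]
Since $5h/r\le\eps/4$, this proves \eqref{eq:score}.

\paragraph{Selection.}
Estimate each average by $\est_{1/r}$. By Lemma~\ref{lem:est}, the scores of all possible candidates are estimated within $3\OPT/r$, except with probability $9(6n)^re^{-2rL}\le\delta$. This bound covers every candidate, so the actual candidates may depend on the noise.

Run lines 1 and 2 of Algorithm~\ref{alg} once. Repeat lines 3 and 4 independently $\lceil(2r+1)\ln(1/\delta)\rceil$ times, and draw a candidate from each output. Fix an outcome of the noise and preprocessing in the good event of Theorem~\ref{thm:meta}. The scores are then i.i.d., with mean $\bar\ell\ge(\alpha-3\eps/4)\OPT$. Markov's inequality for $\OPT-\ell\in[0,2\OPT]$ gives
\[
\Pr[\ell\ge\bar\ell-\OPT/r]\ge\frac1{2r+1}.
\]
So some candidate reaches this score, except with probability $\delta$. Return the set $I'$ of the candidate with the largest estimated score. With probability at least $1-3\delta$,
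\[
f(I')\ge(\alpha-3\eps/4-7/r)\OPT\ge(\alpha-\eps)\OPT .
\]
\qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\begin{lemma}\label{lem:measure}
Let the noise be exponential with mean $1$. Suppose that $f\le f'\le2f$ and that the two functions differ on at most $K$ sets. Then every event $\mathcal E$ concerning the output of an algorithm satisfies $\Pr_{f'}[\mathcal E]^3\le2^K\Pr_f[\mathcal E]$.
\end{lemma}
\begin{proof}
Consider a set with $f'(S)=\rho f(S)$ and $1<\rho\le2$. Its likelihood ratio at the observation $yf(S)$ is $\Lambda_S=\rho^{-1}e^{y(1-1/\rho)}$. Integration gives
\[
\E_f\Lambda_S^{3/2}=\frac2{\sqrt\rho\,(3-\rho)}\le\sqrt2 .
\]
By independence, the likelihood ratio $\Lambda$ of the entire oracle has $\E_f\Lambda^{3/2}\le2^{K/2}$. H\"older's inequality gives $\Pr_{f'}[\mathcal E]\le2^{K/3}\Pr_f[\mathcal E]^{1/3}$.
\end{proof}

For (a) and (b), let $P$ be the large part of $\mathcal M_{n,r}$, so that $|P|\ge n/2$. Let $Q=N\setminus P$ and $q=|Q|=r-1$. We will define $f_0$ and, for each $x\in P$, a function $f_x$ with $f_0\le f_x\le2f_0$ that differs from $f_0$ on $K\le\frac12\log_2n$ sets. A feasible set contains at most one element of $P$, so some $x$ has $\Pr_{f_0}[x\in\ALG]\le2/n$. For this $x$, Lemma~\ref{lem:measure} gives
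\begin{equation}\label{eq:hidden}
\Pr_{f_x}[x\in\ALG]\le(2/\sqrt n)^{1/3}\le1/2 .
\end{equation}

\paragraph{Proof of (a).}
Let $t=\lceil7\eps r\rceil\le q$. Write $k=|S\cap Q|$ and $a(k)=\min\{k,q-t\}$. Define
\[
f_x(S)=\begin{cases}
k&\text{if }S\cap P=\emptyset,\\
2t+k&\text{if }S\cap P=\{x\},\\
2t+a(k)&\text{if }S\cap P=\{y\},\ y\ne x,\\
3t+a(k)&\text{if }|S\cap P|\ge2 .
\end{cases}
\]
Define $f_0$ in the same way, with the third line used for every singleton.

These functions are monotone and submodular. Each line is concave and non-decreasing in $k$. The marginal value of an element of $Q$ is $1$ in the first two lines and $a(k+1)-a(k)\le1$ in the others, so it does not increase as $S\cap P$ grows. Since $0\le k-a(k)\le t$, the marginal value of an element of $P$ is at least $t$ when $S\cap P$ is empty, lies in $[0,t]$ when it is a singleton, and is $0$ otherwise.

We have $f_0\le f_x\le2f_0$, and they differ on $K=\sum_{i<t}\binom qi$ sets. If $t=1$, then $K=1$. Otherwise $7\eps r>1$. Put $\beta=\ln\ln n/\ln(1/\eps)$. The hypothesis says $7\eps r\le(1+\beta)/4$, so $\beta>3$ and $7\eps r\le\beta/3$. As $t-1\le7\eps r$,
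\[
K\le\Big(\frac{e}{7\eps}\Big)^{7\eps r}\le\eps^{-\beta/3}=(\ln n)^{1/3}\le\tfrac12\log_2n .
\]
Under $f_x$, the optimum is $q+2t\le3r$, and every feasible set without $x$ has value at most $q+t$. By \eqref{eq:hidden}, the expected relative loss is at least $t/(6r)>\eps$.

\paragraph{Proof of (b).}
Take the monotone submodular functions
\[
f_0(S)=\min\{2,|S\cap P|\},\qquad f_x(S)=\min\{2,|S\cap P|+\mathbf 1[x\in S]\}.
\]
They differ on $2^{r-1}\le\frac12\log_2n$ sets. Under $f_x$, the optimum is $2$, and feasible sets without $x$ have value at most $1$. The claim follows from \eqref{eq:hidden}.

\paragraph{Proof of (c).}
Let $z=1+\lfloor2\eps n\rfloor<n$. For a set $Z$ of size $z$, consider the non-negative submodular functions
\[
f'(S)=2\cdot\mathbf 1[S\ne\emptyset]-\frac{|S|}n,\qquad
f_Z(S)=\frac32\,\mathbf 1[S\ne\emptyset]+\frac12\,\mathbf 1[S\not\subseteq Z]-\frac{|S|}n .
\]
Both have optimum $2-1/n$. They satisfy $f_Z\le f'\le2f_Z$ and differ on fewer than $2^z$ sets.

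A $(1-\eps)$-approximate solution for $f'$ has at most $z$ elements. Hence some $Z$ has $\Pr_{f'}[\ALG\subseteq Z]\ge2^{-n-1}$. Under $f_Z$, every subset of $Z$ has value at most $\frac34\OPT$, so returning one is a failure. Lemma~\ref{lem:measure} gives
\[
\delta\ge\Pr_{f_Z}[\ALG\subseteq Z]\ge2^{-2^z-3n-3}.
\]
Taking logarithms, with $r=n$, completes the proof. \qed

\end{document}
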